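\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}

\title{The tensor second fundamental theorem\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

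\begin{abstract}
Procesi proved that, in characteristic $0$, the relations among equivariant maps from tuples of $d\times d$ matrices to tensor powers of matrices all follow from the antisymmetrizer on $d+1$ letters. We show that this holds over a commutative ring, up to the relations valid in every size, if and only if $\lfloor d/2\rfloor!$ is invertible. Thus it holds over $\Z$ exactly for $d\le 3$, and in characteristic $p$ exactly for $d<2p$. After adjoining the coefficients of the characteristic polynomial, we give generators of the relations over every ring and for every $d$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $R$ is a nonzero commutative ring, $d\geq1$, and $X$ is a countably infinite set of variables. Words in $X$ are nonempty unless we say otherwise. Let $P$ be the polynomial ring over $\Z$ in the symbols $\tr(w)$, where $w$ is a word up to cyclic equivalence. A subscript $R$ denotes extension of scalars, and we always set $\tr(1)=d$.

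Following Procesi \cite{PrT}, consider the symbolic algebras and their evaluations at generic $d\times d$ matrices $\xi$:
\[
\mathcal T_R(X,n)=(P_R\otimes R\langle X\rangle^{\otimes n})\rtimes S_n,\qquad
\pi_n:\mathcal T_R(X,n)\to M_d(R[\xi])^{\otimes n}.
\]
Here $S_n$ permutes the tensor factors. The elements of $I_d(n)=\ker\pi_n$ are the \emph{relations}. They form a $T$--ideal: a sequence of ideals closed under substitutions, tensor products and the partial trace. The main theorem of \cite{PrT} says that, in characteristic $0$, this $T$--ideal is generated by the antisymmetrizer
\[
\fA_{d+1}=\sum_{\tau\in S_{d+1}}\epsilon_\tau\,\tau .
\]

In positive characteristic there are also relations unrelated to $d$, such as $\tr(x^p)=\tr(x)^p$. We call an element of $P_R$ a \emph{free relation} if it vanishes on matrices of every size. There are no nonzero free relations when $R$ is torsion free. Our main result gives the exact range of Procesi's theorem.

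\begin{theorem*}[\ref{main}]
The $T$--ideal $\{I_d(n)\}$ is generated by $\fA_{d+1}$ and the free relations if and only if $\lfloor d/2\rfloor!$ is invertible in $R$. In particular:
\begin{enumerate}
\item Over $\Z$, it is generated by $\fA_{d+1}$ if and only if $d\le3$.
\item Over a field of characteristic $p$, it is generated by $\fA_{d+1}$ and $\tr(x^p)-\tr(x)^p$ if and only if $d<2p$. It is generated by $\fA_{d+1}$ alone if and only if $d<p$.
\end{enumerate}
\end{theorem*}

For every $d\ge2p$ we exhibit a relation in three variables which is not a consequence of these generators. For $p=2$ and $d=4$ it is
\[
\tfrac12\,\tr\bigl(\fA_5\cdot x\otimes y\otimes z\otimes z\otimes(xy-yx)\bigr),
\]
a trace polynomial with integer coefficients.

In the final comment of \cite{PrT}, Procesi suggests that his tensor Cayley--Hamilton identities $\fC_{k,d}$ should also describe the relations in positive characteristic, once the coefficients $\sigma_m$ of the characteristic polynomial are allowed. We prove this in the following form, and determine which of them are needed.

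\begin{theorem*}[\ref{forms}]
For every $R$ and $d$, the relations in the symbolic algebras with the operations $\sigma_m$ are generated by the $\sigma_m(x)$ with $m>d$, together with those $\fC_{k,d}(x)$, $0\le k\le d$, for which $k$ is not invertible in $R$. None of these $\fC_{k,d}$ can be omitted.
\end{theorem*}

\subsection{The classical theory}

For $n\le1$ and in characteristic $0$, the second fundamental theorem is due to Razmyslov \cite{Ra} and Procesi \cite{Pr76}. Derksen and Makam \cite{DM} give a related treatment of tensors, also in characteristic $0$. \emph{Multilinear} relations follow from the antisymmetrizer in every characteristic \cite{DP76}. The difficulty in characteristic $p$ is that a relation is not determined by its multilinearization.

Samoilov \cite{Sa} found a basis of the trace identities for $d<p$. In the language of pseudocharacters, Chenevier \cite{Ch} showed that traces and determinants carry the same information when $(2d)!$ is invertible, and Ophir \cite{Op} improved this to $d!$. So the case $d<p$ of Theorem \ref{main} is essentially known. The new cases are $p\le d<2p$, where the theorem holds although traces no longer generate the invariants, and $d\ge2p$, where it fails.

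Generators and relations in terms of the $\sigma_m$ were found for $n\le1$ by Donkin \cite{Do92,Do93} and Zubkov \cite{Zu}; see also \cite{DP17}. Lopatin \cite{Lo} reduced the list of relations. Theorem \ref{forms} is a fairly direct consequence of the work of Donkin and Zubkov. Theorem \ref{main} requires us to eliminate the $\sigma_m$, and this occupies most of the paper.

Section \ref{s2} reduces the problem to scalar relations. Section \ref{s3} carries out the elimination for $d<2p$, using Kurano's theorem on syzygies of minors and tilting modules for $GL(d-p)$. Section \ref{s4} constructs the new relations, and Section \ref{s5} proves the two theorems.

\section{Equivariant tensor polynomial maps}\label{s2}

\subsection{Divided powers}

Let $\Gamma$ be the divided power algebra of the free abelian group on the words. Its basis consists of the products $\gamma_{k_1}(w_1)\cdots\gamma_{k_r}(w_r)$ with distinct words $w_i$. The \emph{length} of this product is $k_1+\dots+k_r$. Put $e(a)=\sum_k\gamma_k(a)$. A second associative product on $\Gamma$ is defined by
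\begin{equation}\label{circ}
e(a)\circ e(b)=e(a+b+ab),
\end{equation}
where $a,b$ are combinations of words with indeterminate coefficients. From now on the ring structure of $\Gamma$ is $\circ$; the commutative product is written as a dot or by juxtaposition.

The span $\Gamma_{>d}$ of the basis elements of length $>d$ is an ideal. The map $e(a)\mapsto(1+a)^{\otimes d}$ identifies $\Gamma_d=\Gamma/\Gamma_{>d}$ with $(\Z\langle X\rangle^{\otimes d})^{S_d}$. Let $C_d\subset\Z[\xi]$ be the ring of conjugation invariants. We use the theorems of Donkin and Zubkov in the following form, due to Zieplies and Vaccarino; see \cite{Va,DP17}.

\begin{theorem}\label{DZ}
The map $e(a)\mapsto\det(1+a)$ induces an isomorphism from the abelianization $\Gamma_d^{ab}$ onto $C_d$. The ring $S=\Gamma^{ab}$ is the polynomial ring in the classes $\sigma_k(w)$ of $\gamma_k(w)$, where $k\ge1$ and $w$ runs over the primitive words up to cyclic equivalence.
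\end{theorem}

So $C_d=S/K_d$, where $K_d$ is the image of $\Gamma_{>d}$. Since $C_d$ is a saturated subgroup of $\Z[\xi]$, the kernel of $S_R\to R[\xi]$ is $K_d\otimes R$.

We regard $P$ as a subring of $S$ by $\tr(w)=\sigma_1(w)$. We write $\det(1+a)$ for the class of $e(a)$ in $S$; over $\Q$ it equals $\exp\tr\log(1+a)$. For $\kappa=(k_1,\dots,k_r)$, let $\sigma_\kappa(a_1,\dots,a_r)$ be the class of $\gamma_{k_1}(a_1)\cdots\gamma_{k_r}(a_r)$. It is the coefficient of $t^\kappa$ in $\det(1+\sum t_ia_i)$. In particular,
\[
A_j(a_1,\dots,a_j):=\sigma_{1^j}(a_1,\dots,a_j)=\tr(\fA_j\cdot a_1\otimes\dots\otimes a_j)\in P .
\]
Formula \eqref{circ} gives the \emph{Laplace formula}
\begin{equation}\label{lap}
\tr(b)\,\sigma_\kappa(a_1,\dots,a_r)=\sigma_{\kappa,1}(a_1,\dots,a_r,b)+\sum_i\sigma_{\kappa-e_i,1}(a_1,\dots,a_r,ba_i),
\end{equation}
and the same formula with $a_ib$ in place of $ba_i$. Substituting $b=1$ gives
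\begin{equation}\label{one}
\sigma_{\kappa,1}(a_1,\dots,a_r,1)=(d-|\kappa|)\,\sigma_\kappa(a_1,\dots,a_r).
\end{equation}

Let $U\subset\Gamma$ be the span of the commutative products $[a_1,\dots,a_j]=\gamma_1(a_1)\cdots\gamma_1(a_j)$, $j\ge0$. Let $U_{>j}=U\cap\Gamma_{>j}$. In $\Gamma$ we have
\[
[b]\circ[a_1,\dots,a_j]=[b,a_1,\dots,a_j]+\sum_i[a_1,\dots,ba_i,\dots,a_j].
\]
Hence $U$ is the subring generated by the elements $[b]$, and it maps onto $P$. Moreover $U_{>j}$ is generated, as a left ideal of $U$, by its elements of length $j+1$.

We denote by $J_j\subset P$ the image of $U_{>j}$. It is the ideal generated by the values of $A_{j+1}$ on words, and it is spanned by the values of all the $A_l$ with $l>j$. We write $J_jP_R$ for the ideal it generates in $P_R$.

\subsection{Free relations}

Since $K_e$ vanishes in degrees $\le e$, the ideal of free relations is
\[
N_R=\ker(P_R\to S_R).
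\]
It is zero if $R$ is torsion free.

\begin{lemma}\label{free}
If $F$ is a field of characteristic $p$, then $N_F$ is generated by the elements $\tr(w^p)-\tr(w)^p$, with $w$ a word. The ideals $N_F\mathcal T_F(X,n)$ form a $T$--ideal.
\end{lemma}

\begin{proof}
These elements are free relations. The quotient of $P_F$ by them is generated by the $\tr(w^i)$ with $w$ primitive and $p\nmid i$. By Newton's formulas, $\tr(w^i)$ equals $\pm i\sigma_i(w)$ plus a polynomial in the $\sigma_l(w)$ with $l<i$. So these generators are algebraically independent in $S_F$.

For the last assertion only substitutions need checking. The map $a\mapsto\tr(a^p)-\tr(a)^p$ is additive, since $(a+b)^p\equiv a^p+b^p$ modulo commutators. It is $p$--semilinear over $P_F$, and it vanishes at $a=1$.
\end{proof}

\subsection{\texorpdfstring{$T$}{T}--ideals}

Let $\mathtt t:\mathcal T_R(X,n)\to\mathcal T_R(X,n-1)$ be the formal partial trace in the last factor \cite{PrT}.

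\begin{definition}
A \emph{$T$--ideal} is a sequence of two sided ideals of the algebras $\mathcal T_R(X,n)$ which is closed under $\mathtt t$, under tensor products with arbitrary elements, and under the substitutions $X\to\mathcal T_R(X,1)$.
\end{definition}

This is the definition of \cite{PrT}, with the relation $\tr(1)=d$ built in. We also use the algebras $\mathcal S_R(X,n)$ obtained by replacing $P$ with $S$.

For $G$ in either algebra, take new variables $Y=\{y_1,y_2,\dots\}$ and put
\[
G^\natural=\tr(G\cdot y_1\otimes\dots\otimes y_n).
\]
As in \cite{PrT}, this is a bijection onto the part of $P_R$, respectively $S_R$, in the variables $X\cup\{y_1,\dots,y_n\}$ which is multilinear in the $y_i$. The trace form is nondegenerate, so $G$ is a relation if and only if $G^\natural$ is one.

\begin{lemma}\label{deduce}
Let $\mathcal G$ be a set of elements $G$ of the algebras $\mathcal T_R(X,j)$ or $\mathcal S_R(X,j)$, each satisfying $\tau G=G\tau=\epsilon_\tau G$ for $\tau\in S_j$. Consider the smallest sequence of ideals containing $\mathcal G$ and closed under tensor products and $\mathtt t$. Under $\natural$, its $n$--th term is spanned by those products
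\[
g\cdot G^\natural(v_1,\dots,v_j)
\]
which are multilinear in $y_1,\dots,y_n$. Here $G\in\mathcal G$, the $v_i$ are possibly empty words in $X\cup Y$ substituted for the $y_i$, and $g$ is a monomial of $P$, respectively $S$, in the variables $X\cup Y$.
\end{lemma}

\begin{proof}
Under $\natural$, multiplication by $x$ in the $i$--th factor replaces $y_i$ by $xy_i$ or $y_ix$. Conjugation by $S_n$ permutes the $y_i$. Tensoring with $1$ multiplies by $\tr(y_{n+1})$, and $\mathtt t$ sets $y_n=1$. These operations preserve the stated span.

It remains to consider multiplication by a transposition $(i,l)$. Draw $G$ as a box with $j$ outputs and $j$ inputs, joined by oriented paths carrying the words $v_1,\dots,v_j$. Draw the traces in $g$ as closed paths. The transposition cuts the paths next to $y_i$ and $y_l$ and reconnects them crosswise. The result is a picture of the same kind, except that outputs may be joined to inputs in a permuted order. This only changes the sign.

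Conversely, multiplying $G\otimes1$ by $(i,j+1)$ on one side or the other replaces $y_i$ by $y_iy_{j+1}$ or $y_{j+1}y_i$. Together with the operations above, this produces all substitutions of words. The factor $g$ is produced by a tensor product.
\end{proof}

Apply this to $\fA_{d+1}$. By \eqref{one}, $A_{d+1}$ vanishes if one of its arguments is $1$. It is also multilinear over $P$, so the resulting span is closed under substitutions. We obtain:

\begin{corollary}\label{scalar}
The $T$--ideal generated by $\fA_{d+1}$ consists of the elements $G$ with $G^\natural\in J_dP_R$, the latter being formed in the variables $X\cup Y$.
\end{corollary}

\section{The second fundamental theorem for \texorpdfstring{$d<2p$}{d<2p}}\label{s3}

In this section $p$ is a prime. When $d=p+q$ with $0\le q<p$, the element $\sigma_p(z)$ is not a trace polynomial. However, its product with $A_{q+1}$ is a trace polynomial on $d\times d$ matrices, because of the relation $\sigma_{p,1^{q+1}}=0$. The point is to show that this way of eliminating $\sigma_p$ respects all syzygies of the ideal $J_q$.

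\subsection{Coinvariants of the symmetric group}

For a bimodule $M$ over an algebra $H$, let $[H,M]$ be the span of the elements $hm-mh$.

\begin{lemma}\label{coinv}
Let $F$ be a field of characteristic $p$ and let $0\le q<p$. Let $W=F[S_m]$, and let $J\subset W$ be the ideal generated by $\fA_{q+1}$, with $J=0$ if $m\le q$. Let $H=F[S_\alpha]$, where $S_\alpha=S_{\alpha_1}\times\dots\times S_{\alpha_k}$ is a Young subgroup of $S_m$. Then
\[
J\cap[H,W]=[H,J].
\]
\end{lemma}

\begin{proof}
We may assume that $q\ge1$ and that $F$ is algebraically closed. Let $V=F^q$ and $G=GL(V)$. By \cite{DP76}, $L=W/J$ equals $\End_G(V^{\otimes m})$. Put $E_a=\End_G(V^{\otimes a})$ and $\bar H=\bigotimes_iE_{\alpha_i}$. By the same theorem $\bar H=H/\mathfrak j$, where $\mathfrak j\subset J$ is generated by the antisymmetrizers on $q+1$ letters lying in one block of $\alpha$.

\smallskip
\emph{Step 1: the Hochschild homology $HH_1(\bar H,L)$ vanishes.}
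Every indecomposable polynomial tilting module of $G$ of degree $a$ is a summand of a tensor product of exterior powers of $V$ \cite{DoT}. Since $q<p$, it is a summand of $V^{\otimes a}$. So $V^{\otimes a}$ is a full tilting module for the Schur algebra, as in \cite{Er}. It follows that $E_a$ is quasi--hereditary \cite{Ri}, hence of finite global dimension. A tilting module is also a tilting module over its endomorphism ring \cite{Mi}, so $\operatorname{Ext}^i_{E_a}(V^{\otimes a},V^{\otimes a})=0$ for $i>0$.

These Ext groups are dual to $HH_i(E_a,\End_F V^{\otimes a})$. By the K\"unneth formula, $M=\End_F(V^{\otimes m})$ therefore satisfies $HH_i(\bar H,M)=0$ for $i>0$.

Choose a finite projective resolution $Q_\bullet$ of the bimodule $\bar H$. The complex $Q_\bullet\otimes_{\bar H\otimes\bar H^{op}}M$ is a finite complex of $G$--modules, exact in positive degrees. Its terms are summands of sums of copies of $M$. They have no higher $G$--cohomology, because $M$ has a good filtration. By descending induction, the images of the differentials have no higher $G$--cohomology either. So the complex remains exact in positive degrees after taking $G$--invariants. The complex of invariants computes $HH_*(\bar H,L)$.

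\smallskip
\emph{Step 2: $J\cap[H,W]\subset[H,J]+[\mathfrak j,W]$.}
If $\sum[h_i,w_i]\in J$, then $\sum h_i\otimes w_i$ reduces to a Hochschild $1$--cycle of $\bar H$ with values in $L$. By Step 1 it is congruent, modulo $H\otimes J+\mathfrak j\otimes W$, to a boundary of the Hochschild complex of $H$ with values in $W$. Now apply the differential.

\smallskip
\emph{Step 3: $[\mathfrak j,W]\subset[H,J]$.}
Let $A$ be the antisymmetrizer on a set $B$ of $q+1$ letters in one block. For $h,h'\in H$ we have $[hAh',w]\equiv[A,h'wh]$ modulo $[H,J]$. So it suffices to prove that $[A,W]\subset[H,J]$. If $q+1<p$, then $A=A^2/(q+1)!$, and $[A^2,w]=[A,Aw+wA]\in[H,J]$.

Suppose that $q+1=p$. For $\tau\in S_m$, let $D(\tau)$ be the class of $\epsilon_\tau[A,\tau]$ in $J/[H,J]$. For $g\in S_B$ we have $g\tau A\equiv\tau Ag$ and $A\tau g\equiv gA\tau$. Hence $D$ is constant on the double cosets $S_B\tau S_B$. Also, for every set $I$ of $p$ letters,
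\begin{equation}\label{sumD}
\sum_{g\in S_I}D(\tau g)=0,
\end{equation}
because $\tau\sum_{g\in S_I}\epsilon_gg\in J$.

We prove $D(\tau)=0$ by induction on the number $j$ of letters outside $B$ which $\tau$ sends into $B$. If $j=0$, then $\tau$ commutes with $A$. Otherwise choose $i\notin B$ with $\tau(i)\in B$. Choose $B'\subset B$ with $p-1$ elements, of which $j'\ge1$ are sent outside $B$. Put $I=B'\cup\{i\}$.

There are $(p-1)!\,(p-j')$ elements $g\in S_I$ with $\tau g(i)\in B$, and for these $\tau g\in S_B\tau S_B$. For every other $g\in S_I$, the permutation $\tau g$ sends only $j-1$ outside letters into $B$. Since $1\le j'\le p-1$, Formula \eqref{sumD} gives $D(\tau)=0$.
\end{proof}

\subsection{Lifting syzygies}

For the rest of this section all coefficients are in $\Z_{(p)}$, and we keep the same names for $P$, $S$, $U$, $\Gamma$, $J_d$, $K_d$ and $C_d$.

\begin{lemma}\label{lift}
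Let $d=p+q$ with $0\le q<p$, and let $z$ be a variable. Let $f_i\in P$, and let the $a^i$ be $(q+1)$--tuples of words. Then
\[
\sum_if_i\,A_{q+1}(a^i)\in pP\quad\Longrightarrow\quad\sum_if_i\,\sigma_{p,1^{q+1}}(z,a^i)\in J_d .
\]
\end{lemma}

\begin{proof}
We may take $z$ to be a new variable, and specialize it at the end. We may also assume that the first sum has a single multidegree $\alpha$, of total degree $m$. Note that
\begin{equation}\label{killp}
p\,\sigma_{p,1^{q+1}}(z,a)=\tfrac1{(p-1)!}A_{d+1}(z,\dots,z,a)\in J_d .
\end{equation}

Take $m$ distinct new variables $u_1,\dots,u_m$. The part of $P/pP$ multilinear in them is $W=\mathbb F_p[S_m]$. Specializing the $u_i$ to the original variables identifies the component of $P/pP$ of multidegree $\alpha$ with $W/[H,W]$, where $H=\mathbb F_p[S_\alpha]$.

Let $Z$ be the $\mathbb F_p$--vector space with basis the symbols $f\{a\}$. Here $f$ is a product of traces, $a$ is a set of $q+1$ words, and each $u_i$ occurs exactly once in $f$ and $a$ together. Define
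\[
\lambda:Z\to W,\quad f\{a\}\mapsto fA_{q+1}(a),\qquad
\mu:Z\to S/J_d,\quad f\{a\}\mapsto f\sigma_{p,1^{q+1}}(z,a).
\]
The second map is well defined by \eqref{killp}. We claim that $\ker\lambda\subset\ker\mu$.

Identify $\tau\in S_m$ with the monomial $\prod_i\zeta_{i,\tau(i)}$ in the entries of a generic $m\times m$ matrix $\zeta$. A symbol $f\{a\}$ is the same as a partial permutation defined on $m-q-1$ letters: its cycles give $f$ and its paths give $a$. Up to sign, $\lambda(f\{a\})$ is the corresponding monomial times the complementary minor of size $q+1$. Thus $\lambda$ is the multilinear component of the presentation of the ideal of these minors, and its image is the ideal $J$ of Lemma \ref{coinv}.

Kurano's theorem \cite{Ku} states that, over any field, the syzygies of the minors of a given size of a generic matrix are generated by syzygies with linear coefficients. A linear syzygy that contributes to the multilinear component involves $q+2$ distinct rows and $q+2$ distinct columns. So it has the form $\sum c_{ij}\zeta_{ij}\Delta_{ij}=0$, where the $\Delta_{ij}$ are the cofactors of a square submatrix of size $q+2$. This identity says that all the sums $\sum_ic_{i,\tau(i)}$ vanish. Equivalently, $c_{ij}=r_i+s_j$ with $\sum r_i+\sum s_j=0$.

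Hence $\ker\lambda$ is spanned by the differences of two Laplace expansions of the same minor of size $q+2$, multiplied by a complementary monomial. In $Z$, such a product corresponds to $f$ and words $a_0,\dots,a_{q+1}$. Up to renumbering, each expansion is
\[
f\tr(a_0)\{a_1,\dots,a_{q+1}\}-\sum_{l\geq1}f\{a_1,\dots,a_0a_l,\dots,a_{q+1}\},
\]
or the same expression with $a_la_0$. By \eqref{lap}, $\mu$ sends it to
\[
f\,\sigma_{p,1^{q+2}}(z,a_0,\dots,a_{q+1})+f\,\sigma_{p-1,1^{q+2}}(z,a_0z,a_1,\dots,a_{q+1}),
\]
with $za_0$ in the second case. The last term lies in $J_d$, since it has length $d+1$ and $(p-1)!$ is a unit. The first term does not depend on the expansion. This proves the claim.

So $\mu$ induces a map $J\to S/J_d$. Follow it by the specialization of the $u_i$. The composite is invariant under conjugation by $S_\alpha$, hence factors through $J/[H,J]$. By Lemma \ref{coinv}, this space embeds in $W/[H,W]$. Finally, the given sum is the specialization of an element of $Z$, and by hypothesis its class in $W/[H,W]$ is zero.
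\end{proof}

\subsection{Elimination}

\begin{proposition}\label{elim}
If $d<2p$, then $K_d\cap P=J_d$ over $\Z_{(p)}$. Moreover, $C_d$ is spanned by $P$ and the elements $f\sigma_p(w)$, with $f\in P$ and $w$ a word.
\end{proposition}

\begin{proof}
Put $\sA=\Gamma_d$, let $\sU$ be the image of $U$ in $\sA$, and put $\sB=P/J_d$. The map $U\to P$ induces a surjection $\psi:\sU\to\sB$; call its kernel $\fk$. By Theorem \ref{DZ}, we must show that $\sB\to\sA^{ab}$ is injective. If $d<p$, then $\sU=\sA$, so $\psi$ factors through $\sA^{ab}$ and we are done.

Let $d=p+q$ with $0\le q<p$. Put $g_w=\gamma_p(w)$, and let $\fc\subset\sU$ be the image of $pU+U_{>q}$. We establish four facts.

\smallskip
(i) \emph{For $u\in U$ we have $u\circ g_w\equiv u\cdot g_w\equiv g_w\circ u$ modulo $U$. In $\sA$, the commutator of $u$ and $g_w$ lies in $\fk$.}

Indeed, \eqref{circ} gives
\[
[a_1,\dots,a_j]\circ g_w=\sum_{I\subset\{1,\dots,j\}}\gamma_{p-|I|}(w)\prod_{i\in I}[a_iw]\prod_{i\notin I}[a_i].
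\]
The terms with $I\ne\emptyset$ lie in $U$, and the other side is similar. So the commutator lies in $U$, and its image in $P\subset S$ is zero.

\smallskip
(ii) \emph{We have $\sA=\sU+\sum_w\sU\circ g_w$. A sum $\sum_wu_w\circ g_w$ lies in $\sU$ if and only if every $u_w$ lies in $\fc$. Also $\fc\circ g_w\subset\fc$.}

Since $d<2p$, a basis element of $\sA$ has at most one exponent $\ge p$. Those with no such exponent lie in $\sU$. The others are unit multiples of the products $u\cdot g_w$, where $u$ is a product of at most $q$ words. Together with their multiples by $p$, the former elements span $\sU$. These products $u$ form an $\mathbb F_p$--basis of $\sU/\fc$. So the first two assertions follow from (i). The third holds because $\fc\circ g_w$ lies in $\sU$ and involves only lengths $\ge p>q$.

The second assertion of (ii) already gives $\sA^{ab}=C_d$ the stated spanning set.

\smallskip
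(iii) \emph{For $w=x_{i_1}\cdots x_{i_l}$ put $h_w=g_{x_{i_1}}\circ\dots\circ g_{x_{i_l}}$. Then $h_w\equiv g_w$ modulo $\fc$, so (ii) holds with $h_w$ in place of $g_w$.}

Indeed, $g_v\circ g_w=\sum_{i=0}^p\gamma_{p-i}(v)\gamma_i(vw)\gamma_{p-i}(w)$. The term $i=0$ has length $2p>d$, and the terms with $0<i<p$ lie in $\fc$. Now use induction on $l$.

\smallskip
(iv) \emph{For every variable $z$ we have $(\fc\cap\fk)\circ g_z\subset\fc\cap\fk$.}

Lift an element of $\fc\cap\fk$ to $c\in pU+U_{>q}$. After subtracting an element of $U_{>d}$, we may assume that $c$ maps to $0$ in $P$. Write
\[
c=pc'+\sum_iu_i\circ[a^i],
\]
where $c',u_i\in U$ and the $a^i$ are $(q+1)$--tuples of words. If $f_i\in P$ is the image of $u_i$, then $\sum f_iA_{q+1}(a^i)\in pP$. By (i), and since $pg_z\in U$, the element
\[
c\circ g_z-\sum_iu_i\circ([a^i]\cdot g_z)
\]
lies in $U$. It has the same image in $\sA$ as $c\circ g_z$, because $[a^i]\cdot g_z$ has length $d+1$. Its image in $S$ is $-\sum f_i\sigma_{p,1^{q+1}}(z,a^i)$, which lies in $J_d$ by Lemma \ref{lift}. This proves (iv).

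\smallskip
By (i)--(iii), $\fk\sA=\fk+\sum_w\fk\circ h_w$ is a two sided ideal of $\sA$. By (ii) and (iv), it meets $\sU$ in $\fk$. Therefore $\sB$ embeds in $\sA'=\sA/\fk\sA$. It is a central subring by (i), and $\sA'$ is generated by $\sB$ and the $g_x$, $x\in X$.

Put $\mathfrak i=\psi(\fc)$. By (ii), a sum $\sum_wb_wh_w$ with $b_w\in\sB$ lies in $\sB$ only if every $b_w$ lies in $\mathfrak i$. Also $\mathfrak ig_x\subset\mathfrak i$. For $b\in\mathfrak i$ the element $bg_x$ is thus central, and
\[
bg_xg_y=g_ybg_x=bg_yg_x .
\]
So, for $b\in\mathfrak i$, the product $bh_w$ depends only on the multidegree of $w$.

Every element of the commutator ideal of $\sA'$ can be written as $\sum_wb_wh_w$, where the $b_w$ sum to zero within each multidegree of $w$. If such an element lies in $\sB$, then all the $b_w$ lie in $\mathfrak i$, and so the element is zero. Hence $\sB$ embeds in $\sA'^{\,ab}$, which is a quotient of $\sA^{ab}$.
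\end{proof}

\section{The new relations for \texorpdfstring{$d\ge2p$}{d>=2p}}\label{s4}

We return to integer coefficients. Let $x,y,z$ be three variables and let $p$ be a prime. For $r\ge0$ set
\begin{equation}\label{fr}
f_r=\frac1p\,A_{3p-1+r}\bigl(\underbrace{x,\dots,x}_{p-1},\underbrace{y,\dots,y}_{p-1},\underbrace{z,\dots,z}_{p},\,xy-yx,\,y^2,y^3,\dots,y^{r+1}\bigr).
\end{equation}
The last $r$ arguments are absent when $r=0$.

\begin{lemma}\label{integral}
The element $f_r$ lies in $P$, and it is a relation for matrices of size $2p+r$.
\end{lemma}

\begin{proof}
Let a cyclic group of order $p$ rotate the arguments equal to $z$. It acts by conjugation on $S_{3p-1+r}$ and preserves the corresponding terms of $pf_r$. The free orbits contribute multiples of $p$. The fixed permutations form the product of this cyclic group with $S_{2p-1+r}$. Their contribution is a multiple of
\[
A_{2p-1+r}(x,\dots,x,y,\dots,y,xy-yx,y^2,\dots,y^{r+1}).
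\]
This is a coefficient of $\det(u)\tr(u^{-1}(xy-yx))$. Here $u=1+tx+b(y)$, where $t$ is a nonzero sum of indeterminates and $b$ is a polynomial with indeterminate coefficients. Since $t(xy-yx)=uy-yu$, the trace vanishes. Thus $f_r\in P$.

Finally $3p-1+r>2p+r$, so $pf_r$ vanishes on integral generic matrices of size $2p+r$. Hence so does $f_r$.
\end{proof}

\begin{proposition}\label{new}
If $F$ is a field of characteristic $p$, then $f_r\notin J_{2p+r}P_F+N_F$.
\end{proposition}

\begin{proof}
We may set all variables other than $x,y,z$ equal to zero.

\smallskip
\emph{Reduction to $r=0$.}
Let $\chi$ be the one dimensional representation $x,z\mapsto0$, $y\mapsto\lambda$. Define a ring homomorphism $\rho:P\to P[\lambda]$ by $\tr(w)\mapsto\tr(w)+\chi(w)$. It multiplies $\det(1+a)$ by $1+\chi(a)$. Therefore
\[
\rho A_j(a_1,\dots,a_j)=A_j(a_1,\dots,a_j)+\sum_i\chi(a_i)A_{j-1}(a_1,\dots,\widehat{a_i},\dots,a_j).
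\]
So $\rho(J_{e+1})\subset J_e[\lambda]$ for all $e$. Modulo $p$, the map $\rho$ fixes the generators of $N_F$ given by Lemma \ref{free}. For $r\ge1$, the coefficient of $\lambda^{r+1}$ in $\rho(f_r)$ is $f_{r-1}$. It is thus enough to treat $f_0$, which has multidegree $(p,p,p)$.

\smallskip
\emph{The case $p=2$.}
Let $\varphi$ take the coefficient of $\tr(x^2y^2z^2)$. It vanishes on $N_F$, since $x^2y^2z^2$ is not a square.

Consider $A_j(w_1,\dots,w_j)$ with $j\ge5$ and multidegree $(2,2,2)$. At least four of its arguments are single letters, so two arguments are equal. Their transposition acts freely, by conjugation, on the cycles of length $j$. Hence $\varphi$ is even on $J_4$.

The single trace terms of $f_0$ are $\sum_w\tr((xy-yx)w)$, where $w$ runs over the twelve arrangements of $x,y,z,z$. The cyclic word $xxyyzz$ contains $xy$ once and does not contain $yx$. So $\varphi(f_0)=1$.

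\smallskip
\emph{The case of odd $p$.}
Let $\Omega$ be the de Rham algebra of the commutative ring $\Z[x,y,z]$, with differential $\partial$. As in \cite{FS}, map the free algebra to $\Omega^0\oplus\Omega^2$ with the associative Fedosov product $\alpha*\beta=\alpha\beta+\partial\alpha\wedge\partial\beta$. Write $\bar a+a'$ for the image of $a$, with $\bar a\in\Omega^0$ and $a'\in\Omega^2$. Then
\[
(ab-ba)'=2\,\partial\bar a\wedge\partial\bar b,\qquad (a^l)'=l\,\bar a^{\,l-1}a'.
\]
In particular, $\partial a'$ vanishes when $a$ is a commutator.

Regard $\Omega^0\oplus\Omega^3$ as a commutative ring in which $\Omega^3$ has square zero, and let $s$ be an indeterminate. We obtain a ring homomorphism
\[
\Phi:P\to(\Omega^0\oplus\Omega^3)[s],\qquad \tr(w)\mapsto s\bar w+\partial w'.
\]
Let $\varphi(f)\in\Z[s]$ be the coefficient of $\nu=(xyz)^{p-1}\partial x\wedge\partial y\wedge\partial z$ in $\Phi(f)$. We show that, modulo $p$, the polynomial $\varphi(f)$ is divisible by $s^3$ for $f\in J_{2p}P_F+N_F$, but not for $f=f_0$.

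First, $\Phi(\tr(w^p)-\tr(w)^p)\equiv(s-s^p)\bar w^p$ modulo $p$. No multiple of $\bar w^p$ involves $\nu$. So $\varphi$ vanishes on $N_F$.

Next, $\det(1+a)=\exp\tr\log(1+a)$ shows that the $\Omega^3$ component of $\Phi(\det(1+a))$ is
\[
(1+\bar a)^s\,\partial\Bigl(\frac{a'}{1+\bar a}\Bigr)=(1+\bar a)^{s-1}\partial a'-(1+\bar a)^{s-2}\,\partial\bar a\wedge a'.
\]
Take $a=\sum t_ia_i$, put $b_i=\prod_{l\ne i}\bar a_l$, and extract the coefficient of $t_1\cdots t_j$. For $j\ge2$, the $\Omega^3$ component of $\Phi(A_j(a_1,\dots,a_j))$ is
\begin{equation}\label{phiA}
(s-2)(s-3)\cdots(s-j+1)\,\sum_i\bigl(s\,b_i\,\partial a_i'-\partial(b_ia_i')\bigr).
\end{equation}
The coefficient of $\nu$ in an exact form is divisible by $p$. For $j>2p$, the product in \eqref{phiA} contains the factors $s-p$ and $s-2p$. Thus $\varphi(A_j(a_1,\dots,a_j))$ is divisible by $s^3$ modulo $p$. These elements span $J_{2p}$.

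In $f_0$, the only argument with $a_i'\ne0$ is $xy-yx$. For it, $a_i'=2\,\partial x\wedge\partial y$ and $b_i=x^{p-1}y^{p-1}z^p$. The sum in \eqref{phiA} is then $-2p\,\nu$, and so
\[
\varphi(f_0)=-2\,(s-2)(s-3)\cdots(s-3p+2).
\]
Among $2,\dots,3p-2$ the multiples of $p$ are $p$ and $2p$. Modulo $p$, this polynomial therefore has a zero of order exactly $2$ at $s=0$.
\end{proof}

\section{The final theorems}\label{s5}

\subsection{Relations with traces}

\begin{theorem}\label{main}
The $T$--ideal $\{I_d(n)\}$ is generated by $\fA_{d+1}$ and $N_R$ if and only if $\lfloor d/2\rfloor!$ is invertible in $R$. Over $\Z$, it is generated by $\fA_{d+1}$ if and only if $d\le3$. Over a field of characteristic $p$, it is generated by $\fA_{d+1}$ and $\tr(x^p)-\tr(x)^p$ if and only if $d<2p$, and by $\fA_{d+1}$ alone if and only if $d<p$.
\end{theorem}

\begin{proof}
Suppose that $\lfloor d/2\rfloor!$ is invertible. We first prove
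\begin{equation}\label{goal}
I_d(0)=J_dP_R+N_R .
\end{equation}
This can be checked after localizing $R$ at its prime ideals. So we may assume that $R$ is a $\Z_{(p)}$--algebra for some prime $p$ with $d<2p$. By Proposition \ref{elim} we have, over $\Z_{(p)}$, an exact sequence
\[
0\to K_d/J_d\to S/P\to S/(P+K_d)\to0 .
\]
Its last term is spanned by the classes of the elements $f\sigma_p(w)$. These are already killed by $p$ in $S/P$. Choosing an $\mathbb F_p$--basis of the last term among them splits the sequence. Hence it remains exact after tensoring with $R$.

Now let $f\in I_d(0)$. Its image in $S_R$ lies in $K_d\otimes R$ and has zero class in $(S/P)\otimes R$. So its class in $(K_d/J_d)\otimes R$ is zero. Thus $f$ has the same image in $S_R$ as some element of $J_dP_R$, which proves \eqref{goal}.

Apply \eqref{goal} in the variables $X\cup Y$, and take the part multilinear in $y_1,\dots,y_n$. By Corollary \ref{scalar}, the first summand gives the consequences of $\fA_{d+1}$. The second gives the kernel of $\mathcal T_R(X,n)\to\mathcal S_R(X,n)$, which is $N_R\mathcal T_R(X,n)$. This proves sufficiency for all $n$.

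Conversely, suppose that a prime $p\le d/2$ is not invertible in $R$. Then $R$ maps to a field $F$ of characteristic $p$, and $N_R$ maps into $N_F$. By Corollary \ref{scalar} and Lemma \ref{free}, every scalar consequence of $\fA_{d+1}$ and $N_R$ maps into $J_dP_F+N_F$. By Lemma \ref{integral} and Proposition \ref{new}, the relation $f_{d-2p}$ is not such a consequence.

The statement over $\Z$ follows since $N_\Z=0$. The first statement over a field follows from Lemma \ref{free}. Finally,
\[
A_p(x,\dots,x)\equiv\tr(x)^p-\tr(x^p)\pmod p .
\]
This lies in $J_d$ if $d<p$. If $d\ge p$, then $J_d$ vanishes in degree $p$, so this relation is not a consequence of $\fA_{d+1}$.
\end{proof}

The ring $P/J_d$ is the universal ring for $d$--dimensional pseudocharacters of the free monoid, defined by $\tr(1)=d$ and $A_{d+1}=0$.

\begin{corollary}\label{torsion}
The ring $P/J_d$ has nonzero $p$--torsion if and only if $d\ge2p$. For every $d$ and every relation $G$ over $\Z$, the element $(d!)^3G$ is a consequence of $\fA_{d+1}$.
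\end{corollary}

\begin{proof}
If $d<2p$, then $(P/J_d)\otimes\Z_{(p)}$ embeds in $C_d\otimes\Z_{(p)}$ by Proposition \ref{elim}. If $d\ge2p$, the class of $f_{d-2p}$ has order $p$.

For the second assertion we may take $n=0$, by Corollary \ref{scalar}. Lift $G$ to $u$ in the image $\sU$ of $U$ in $\Gamma_d$. By Theorem \ref{DZ}, $u$ is a sum of terms $a\circ(b\circ c-c\circ b)$ with $a,b,c\in\Gamma_d$. Since $d!\,\Gamma_d\subset\sU$, the element $(d!)^3u$ lies in the commutator ideal of $\sU$. So it maps to zero in $P/J_d$.
\end{proof}

\subsection{Relations with the characteristic coefficients}

In the algebras $\mathcal S_R(X,n)$, a substitution replaces each variable by a combination $\sum t_iw_i$ of words with indeterminate coefficients, and then takes a coefficient in the $t_i$. The other rules of deduction are unchanged.

Let $x^{(i)}$ denote $x$ in the $i$--th tensor factor, and let $h_l$ now denote the complete symmetric polynomial of degree $l$. Put
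\[
\fC_k^{(n)}(x)=\fA_n\sum_{i=0}^k(-1)^i\sigma_i(x)\,h_{k-i}(x^{(1)},\dots,x^{(n)}),\qquad \fC_{k,d}=\fC_k^{(d+1-k)} .
\]
The $\fC_{k,d}$ are the tensor Cayley--Hamilton identities of \cite{PrT}. In particular $\fC_{0,d}=\fA_{d+1}$, and $\fC_{d,d}$ is the usual Cayley--Hamilton polynomial. From
\[
\det\Bigl(1-tx+\sum s_iy_i\Bigr)=\det(1-tx)\det\Bigl(1+\sum s_i(1-tx)^{-1}y_i\Bigr)
\]
we obtain
\begin{equation}\label{CH}
\fC_k^{(n)}(x)^\natural=(-1)^k\sigma_{k,1^n}(x,y_1,\dots,y_n).
\end{equation}

\begin{theorem}\label{forms}
For every $R$ and $d$, the relations in the algebras $\mathcal S_R(X,n)$ are generated by the $\sigma_m(x)$ with $m>d$, together with the $\fC_{k,d}(x)$ for which $0\le k\le d$ and $k$ is not invertible in $R$. None of these $\fC_{k,d}$ follows from the $\sigma_m(x)$, $m>d$, and the $\fC_{k',d}$ with $k'\neq k$.
\end{theorem}

\begin{proof}
By Theorem \ref{DZ}, the relations correspond under $\natural$ to the span of the elements
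\[
\sigma_{\kappa,1^j}(w_1,\dots,w_r,v_1,\dots,v_j),\qquad |\kappa|+j>d,
\]
which are multilinear in $y_1,\dots,y_n$. Here the $w_i$ are words in $X$ and each $v_i$ contains some $y_l$. By \eqref{CH} and Lemma \ref{deduce}, such an element follows from $\fC^{(j)}_{|\kappa|}$.

For $j\ge1$, Formula \eqref{lap} with $b=y_j$ shows that $\fC_k^{(j)}$ follows from $\fC_k^{(j-1)}$ and $\fC_{k-1}^{(j)}$; the latter is absent if $k=0$. By induction on $k+j$, we need only the cases $k+j=d+1$, and $j=0$ with $k>d$. Setting the last $y$ equal to $x$ in \eqref{CH} recovers Procesi's formula
\[
\mathtt t\bigl(\fC_{k-1,d}(x)\cdot x^{(d+2-k)}\bigr)=-k\,\fC_{k,d}(x).
\]
So $\fC_{k,d}$ may be omitted when $k$ is invertible.

Now fix $k\le d$ not invertible in $R$, and put $n=d+1-k\ge1$. By Lemma \ref{deduce}, the consequences of the other identities are spanned by products
\[
g\cdot\sigma_{\kappa,1^j}(w_1,\dots,w_r,v_1,\dots,v_j),
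\]
where the $w_i$ are words in $X$. Either $|\kappa|+j=d+1$ with $j\ne n$, or $j=0$ with $|\kappa|>d$. If some $v_i$ is empty, the product vanishes by \eqref{one}.

Consider the products of the same multidegree as $\sigma_{k,1^n}(x,y_1,\dots,y_n)$. Their total degree is $d+1$. So $g=1$, all the arguments are single letters, and the $y_l$ occur among the $v_i$. This forces $j>n$ and $|\kappa|<k$, which is impossible for $k=0$. For $k>0$ the product equals
\[
\frac{k!}{k_1!\cdots k_r!}\,\sigma_{k,1^n}(x,y_1,\dots,y_n),
\]
and the integer factor is divisible by $k$. Since $x^k\otimes1\otimes\dots\otimes1$ has coefficient $1$ in $\fC_{k,d}$, this identity is not a combination of such products.
\end{proof}

\medskip
\noindent\textbf{A comment.}\quad
For $d\ge2p$, Theorem \ref{forms} describes all the relations, but it does so in the larger algebras $\mathcal S_R(X,n)$. We have not found an explicit generating set inside the trace algebras $\mathcal T_R(X,n)$ in this range. In particular, we do not know whether the elements \eqref{fr} are the only additional generators when $d=2p$.

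\end{document}
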